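\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\tsys}{\mathfrak{T}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\mk}{\mathrm{Mk}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\fin}{\mathtt{end}}
\newcommand{\F}{\mathbf{F}\,}
\newcommand{\G}{\mathbf{G}\,}
\newcommand{\X}{\mathbf{X}\,}
\renewcommand{\phi}{\varphi}

\title{How Many Prophecies?\\ A Dichotomy for Game-based Model-Checking of HyperQPTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prophecies make game-based model-checking of hyperproperties complete, but the known bound on their number for HyperQPTL is a tower of exponentials. We ask how many prophecies a given system and sentence really need, and whether a complete set of about that size can be computed.

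The answer depends on the quantifier prefix. For $\forall^*\exists^*\forall^*$, we compute a complete set of size at most $\opt+1$ if the property is termination-insensitive. For arbitrary properties with such a prefix, we achieve $2\cdot\opt$ plus a term that depends only on the numbers of variables and propositions. For every other prefix, no approximation is possible: for each $m\ge 2$, it is undecidable whether one prophecy suffices or at least $m$ are needed, even for termination-insensitive HyperLTL. In contrast, if the players may postpone their moves by a bounded number of rounds, then one prophecy per quantifier block is complete for all of HyperQPTL.
\end{abstract}

\section{Introduction}

HyperLTL~\cite{HyperLTL} and its extension HyperQPTL~\cite{Rabe} specify relations between the executions of a system by quantifying over its traces. Many information-flow policies need quantifier alternation, which is also what makes model-checking expensive.

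Coenen et al.~\cite{Coenen} proposed to handle an alternation by a game. Falsifier builds the universally quantified traces one step at a time, and Verifier answers with the existentially quantified ones. Verifier may lose although the sentence is true, because her next move may have to depend on the future. The remedy, which goes back to Abadi and Lamport~\cite{AL}, is a \emph{prophecy}: a language $P$ for which Falsifier has to declare, in every round, whether the rest of his traces belongs to $P$.

Beutner and Finkbeiner~\cite{BF} proved that finitely many $\omega$-regular prophecies always suffice for $\forall^*\exists^*$-sentences. Winter and Zimmermann~\cite{WZ} extended this to all of HyperQPTL, using several Verifiers with hierarchical information. Games of this kind were also studied in~\cite{BF25}, and prophecies have since been applied to context-free hyperproperties~\cite{KWZ}.

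Each prophecy doubles the number of moves available to Falsifier, so one wants as few as possible. The constructions above introduce prophecies for all states of certain automata, whether or not the instance needs them. The bound in~\cite{WZ} is non-elementary, and that paper asks for lower bounds. We study the number needed by each individual instance.

Two examples show what it depends on. Over a system having all traces, the sentence
\[
\forall\pi.\ \exists\pi'.\ \G\bigwedge\nolimits_{i<m}\bigl(p^i_{\pi'}\leftrightarrow\X p^i_\pi\bigr)
\]
needs $m$ prophecies, since Verifier has to predict $m$ bits per round. Now let the first letter of $\pi$ name an index $i$, and ask her to predict $p^i$ only. She needs a single bit per round, but still $m$ regular prophecies. A prophecy speaks about the future alone and so does not know $i$. The same values have to serve every possible past.

\subparagraph*{Our Contribution.}
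Let $\opt$ be the least number of $\omega$-regular prophecies with which the Verifiers win a given true instance. We prove the following.
\begin{itemize}
\item For prefixes in $\forall^*\exists^*\forall^*$ and termination-insensitive properties, which constrain terminating executions only, one can compute a complete set of at most $\opt+1$ prophecies (Theorem~\ref{thm:plusone}).
\item For the same prefixes and arbitrary properties, one can compute a complete set of at most $2\cdot\opt+n_\forall|\ap|+2$ prophecies, where $n_\forall$ is the number of leading universal quantifiers (Theorem~\ref{thm:two}). For a fixed sentence and set of propositions, this is a constant-factor approximation up to an additive constant.
\item For every other prefix and every $m\ge2$, no algorithm distinguishes $\opt\le1$ from $\opt\ge m$, even for termination-insensitive HyperLTL (Theorem~\ref{thm:undec}).
\item With a bounded delay, one prophecy per quantifier block is complete for full HyperQPTL (Theorem~\ref{thm:delay}).
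\end{itemize}
The first and third results classify all prefixes for termination-insensitive properties: either the optimum can be reached up to one prophecy, or it cannot be approximated at all. They also delimit what can be hoped for from lower bounds. On the positive side, our algorithms certify a lower bound for every instance. On the negative side, every sound and recursively enumerable proof system fails to prove $\opt\ge2$ for instances whose optimum is arbitrarily large.

The last result combines prophecies with the delays~\cite{HKT} that Winter and Zimmermann~\cite{Tracy} used to characterize computable Skolem functions. Delay alone is incomplete, as their sentence $\forall\pi.\ \exists\pi'.\ p_{\pi'}\leftrightarrow\F p_\pi$ shows.

Our measure resembles the number of advice bits per request of an online algorithm~\cite{Advice}, except that advice may depend on the past. We borrow three ideas. Lemma~\ref{lem:markers} is a variant of Krieger's marker lemma~\cite{Krieger}. Its proof uses a coloring in the style of Cole and Vishkin~\cite{CV}. Checking a computation by comparing it with a shifted copy is familiar from distributed synthesis~\cite{PR}.

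\section{Preliminaries}

\subparagraph*{Words, Transition Systems, and Automata.}
For a word $x$, we write $x(j)$ for its letter at position $j\in\nats$, and $x[i,j]$, $x[i,j)$, and $x[j,\infty)$ for its factors and suffixes. We identify a tuple of infinite words with a word over the product alphabet.

A \emph{transition system} $\tsys=(V,E,V_I,\lambda)$ is a finite directed graph without dead ends, with a nonempty set $V_I$ of initial vertices and a labelling $\lambda\colon V\to2^\ap$. A \emph{path} is an infinite walk starting in $V_I$, and its \emph{trace} is its sequence of labels.

We freely use that monadic second-order logic, B\"uchi automata, and deterministic parity automata effectively define the same class, the $\omega$-regular languages~\cite{Thomas}. A map from $\Sigma^\omega$ to a finite set is \emph{regular} if all its preimages are $\omega$-regular. A \emph{type map} is a regular map $\tau$ such that $\tau(ax)$ is determined by the letter $a$ and $\tau(x)$. Given finitely many $\omega$-regular languages, one can compute a type map that determines membership in each: take B\"uchi automata for them, and let $\tau(x)$ be the set of states from which $x$ is accepted.

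\begin{proposition}[Uniformization~\cite{Siefkes,Rabinovich}]\label{prop:unif}
Given an $\omega$-regular relation $L\subseteq\Sigma^\omega\times Y^\omega$, one can compute a partial function that has the same domain as $L$ and whose graph is an $\omega$-regular subset of $L$.
\end{proposition}

\subparagraph*{HyperQPTL and HyperLTL.}
As in~\cite{WZ}, a HyperQPTL sentence consists of trace quantifiers followed by a \emph{matrix} $\psi$, which is built from atoms $p_\pi$ using the operators of LTL and propositional quantifiers. In HyperLTL, there are no propositional quantifiers. We write $\tsys\models\phi$ if $\phi$ is true when the trace quantifiers range over the traces of $\tsys$. We group the quantifiers into blocks,
\[
\phi=\forall\bar\pi_1\,\exists\bar\pi'_1\cdots\forall\bar\pi_\ell\,\exists\bar\pi'_\ell.\ \psi ,
\]
where only the first and the last block may be empty.

We need two facts about matrices. Each of them effectively defines an $\omega$-regular relation on traces. By Kamp's theorem~\cite{Kamp}, every relation defined in first-order logic over $(\nats,<)$ is effectively defined by a HyperLTL matrix.

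\section{Game-based Model-Checking with Few Prophecies}

Fix $\tsys$ and $\phi$. Falsifier chooses a path for each universal variable. Let $x_i$ be the tuple of traces he assigns to $\bar\pi_1,\ldots,\bar\pi_i$. A \emph{prophecy of level $i$} is a language $P$ of infinite words over the alphabet of $x_i$. Its \emph{value in round $j$} is $1$ if $x_i[j,\infty)\in P$, and $0$ otherwise.

Verifier~$i$ is responsible for $\bar\pi'_i$. A strategy for her \emph{with delay $d$} chooses the vertices at position $j$ as a function of the following data from rounds $0,\ldots,j+d$: Falsifier's vertices for $\bar\pi_1,\ldots,\bar\pi_i$, and the values of the prophecies of level at most $i$. A collection of strategies is \emph{winning} if, for all paths chosen by Falsifier, it produces paths such that the resulting traces satisfy $\psi$. A set of prophecies is \emph{complete with delay $d$} if there is a winning collection. Unless stated otherwise, the delay is $0$.

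\begin{remark}
For $d=0$, this is the game of~\cite{WZ}. There, Falsifier announces the values himself and loses if he lies, so only truthful plays matter. Each Verifier also observes the moves of the Verifiers before her, but she can recompute these. Winning strategies yield Skolem functions, so a complete set exists only if $\tsys\models\phi$.
\end{remark}

\begin{definition}[Number of prophecies]
For $\tsys\models\phi$, let $\opt(\tsys,\phi)$ be the least size of a complete set of $\omega$-regular prophecies. Let $\opt^*(\tsys,\phi)\le\opt(\tsys,\phi)$ be the least size of a complete set of arbitrary prophecies.
\end{definition}

Both numbers are finite by~\cite{WZ}; see also Remark~\ref{rem:finite}. Our algorithms will compete even with $\opt^*$.

\begin{definition}[Termination-insensitivity]
The instance $(\tsys,\phi)$ is \emph{termination-insensitive} if there is a proposition $\fin$ such that every vertex labelled by $\fin$ is its own only successor, and the matrix has the form
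\[
\Bigl(\bigwedge\nolimits_{\pi\text{ universal}}\F\fin_\pi\Bigr)\rightarrow\psi'
\]
for an arbitrary matrix $\psi'$.
\end{definition}

\section{One Prophecy per Block for Games with Delay}\label{sec:delay}

The type of a suffix, together with the letters before it, determines the types of all longer suffixes. Hence, a Verifier who can wait needs to be told a type only once in a while. The difficulty is that a prophecy has no clock, so the positions at which types are reported must be found in the word itself.

\subsection{Markers}

Fix $N\ge2$. A position $n$ of $x\in\Sigma^\omega$ is \emph{periodic} if $x[n,\infty)=u^\omega$ for some $u$ with $0<|u|<N$. All positions after a periodic one are periodic.

\begin{lemma}\label{lem:markers}
One can compute $R\in\nats$ and define sets $\mk(x)\subseteq\nats$ of \emph{markers} such that:
\begin{enumerate}
\item[(M1)] Distinct markers have distance at least $N$, and no marker is periodic.
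\item[(M2)] Every position that is not periodic has distance less than $N$ from a marker.
\item[(M3)] For $n\ge R$ and $j\ge0$, we have $n\in\mk(x[j,\infty))$ if and only if $n+j\in\mk(x)$.
\item[(M4)] For each $n$, the language $\{x\mid n\in\mk(x)\}$ is effectively $\omega$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
For a non-periodic position $n$ and $0<p<N$, let $e_p(n)$ be the least $e$ with $x(n+e)\ne x(n+e+p)$. Color $n$ by the word $x[n,n+N)$ and the residues $e_p(n)\bmod N$ for $0<p<N$. Periodic positions have no color. The color of $n$, or its absence, is a regular function of $x[n,\infty)$.

Two non-periodic positions $n$ and $n+p$ with $0<p<N$ have different colors. Indeed, if $e_p(n)<p$, then their words of length $N$ differ. Otherwise, $e_p(n+p)=e_p(n)-p$, so their residues differ.

Number the colors $1,\ldots,r$. In stage $c=1,\ldots,r$, mark every position of color $c$ that has no marker from an earlier stage at distance less than $N$. This ensures (M1) and (M2). By induction, whether $n$ is marked after stage $c$ depends only on the colors at distance less than $cN$ from $n$. This gives (M4), and (M3) for $R=rN$.
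\end{proof}

\subsection{Compressing Prophecies}

\begin{lemma}\label{lem:compress}
Given a type map $\tau$, one can compute an $\omega$-regular $P$ and $d\in\nats$ such that $\tau(x)$ is determined by $x[0,d]$ and the values of $P$ on $x$ in rounds $0,\ldots,d$.
\end{lemma}

\begin{proof}
Let the types be $1,\ldots,\kappa$, and apply Lemma~\ref{lem:markers} with $N=\kappa+4$. Put $x$ into $P$ if it has a marker $n$ with $n-R\in\{0,\,1,\,2+\tau(x[n,\infty))\}$. This language is $\omega$-regular by (M4).

Let $b(j)$ be the value of $P$ in round $j$. By (M3), we have $b(j)=1$ exactly if $j$ is one of
\[
n-R,\qquad n-R-1,\qquad n-R-2-\tau(x[n,\infty))
\]
for a marker $n$ of $x$. The third number is not adjacent to the other two. By (M1), numbers belonging to different markers differ by at least $N-(\kappa+2)=2$. Hence, for $j\ge1$, we have $b(j-1)=b(j)=1$ if and only if $j+R$ is a marker.

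Suppose this happens for some $j$ with $N<j<3N$. Then the last $1$ before round $j-1$ reveals $\tau(x[j+R,\infty))$, which together with $x[0,j+R)$ determines $\tau(x)$.

Otherwise, position $R+2N$ is periodic by (M2). Two words $u^\omega$ and $v^\omega$ with $|u|,|v|<N$ are equal if they share their first $N^2$ letters. So, in this case, the first $R+2N+N^2$ letters determine $x$ itself. Thus, $d=R+2N+N^2$ suffices.
\end{proof}

\begin{lemma}\label{lem:functions}
Given finitely many partial functions on $\Sigma^\omega$ with $\omega$-regular graphs, one can compute an $\omega$-regular $P$ and $d\in\nats$ with the following property. For each of these functions $f$, each $x$ in its domain, and each $j$, the letter $f(x)(j)$ is determined by $x[0,j+d]$ and the values of $P$ on $x$ in rounds $0,\ldots,j+d$.
\end{lemma}

\begin{proof}
Take a B\"uchi automaton for the graph of $f$. Let $\tau_f(x)$ be the set of states from which it accepts $(x,y)$ for some $y$. This is a type map. A word $v$ of length $j+1$ is a prefix of $f(x)$ if and only if the automaton can read $(x[0,j],v)$ from an initial state into a state of $\tau_f(x[j+1,\infty))$. Now apply Lemma~\ref{lem:compress} to the product of the maps $\tau_f$, and increase the resulting $d$ by one.
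\end{proof}

Applying this to Skolem functions gives the main result of this section.

\begin{theorem}\label{thm:delay}
Given $\tsys$ and a HyperQPTL sentence $\phi$ with $\tsys\models\phi$, one can compute $d\in\nats$ and one $\omega$-regular prophecy per level such that these prophecies are complete with delay $d$.
\end{theorem}

\begin{proof}
We construct Skolem functions $f_1,\ldots,f_\ell$ with $\omega$-regular graphs. Given $f_1,\ldots,f_{i-1}$, relate a tuple $x_i$ of traces of $\tsys$ to a tuple $y$ of paths if $x_i$ and the traces of $f_1(x_1),\ldots,f_{i-1}(x_{i-1}),y$ satisfy the part of $\phi$ following $\exists\bar\pi'_i$. This relation is $\omega$-regular. Its domain contains every $x_i$: for $i=1$ because $\tsys\models\phi$, and for $i>1$ by the choice of $f_{i-1}$. Let $f_i$ be given by Proposition~\ref{prop:unif}.

Lemma~\ref{lem:functions} provides a prophecy of level $i$ and a delay with which Verifier~$i$ can play $f_i(x_i)$. We take the largest of these delays.
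\end{proof}

\begin{remark}\label{rem:finite}
These strategies use the delay only to read trace letters and prophecy values at most $d$ rounds ahead. Each such bit is itself the value of an $\omega$-regular prophecy. So Theorem~\ref{thm:delay} also shows that $\opt(\tsys,\phi)$ is finite.
\end{remark}

\section{Near-Optimal Prophecies for \texorpdfstring{$\forall^*\exists^*\forall^*$}{Forall-Exists-Forall}}

We return to games without delay. In this section, $\tsys\models\phi$ and the prefix of $\phi$ is in $\forall^*\exists^*\forall^*$, with $n_\forall$ variables in the first block. There is a single Verifier, and only prophecies of level $1$ matter.

Let $Z=V^{n_\forall}$ and $\Sigma=(2^\ap)^{n_\forall}$, and extend $\lambda$ componentwise to $Z\to\Sigma$. Let $Y$ be the set of tuples of vertices for the existential block. Define two $\omega$-regular relations:
\begin{itemize}
\item $L\subseteq\Sigma^\omega\times Y^\omega$ contains $(x,y)$ if $y$ is a tuple of paths whose traces, together with $x$, satisfy the part of $\phi$ following the existential block.
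\item $W\subseteq Z^\omega\times Y^\omega$ contains $(z,y)$ if $z$ is not a tuple of paths or $(\lambda(z),y)\in L$.
\end{itemize}

We view $k$ prophecies as one map $P\colon\Sigma^\omega\to C$ with $C=\{0,1\}^k$. A \emph{history} is a finite word over $Z\times C$, and a strategy maps nonempty histories to $Y$. It wins with $P$ if, for every $z\in Z^\omega$, its reply $y$ to $z$ and the values of $P$ on $\lambda(z)$ satisfies $(z,y)\in W$.

For a regular $P$, completeness is decidable. It amounts to solving the two-player game with the $\omega$-regular winning condition ``if the announced values are those of $P$, then $(z,y)\in W$''~\cite{BL}.

\subsection{Termination-Insensitive Properties}

A tuple in $Z$, or its label, is \emph{terminal} if all its components carry $\fin$. In a termination-insensitive instance, a tuple of paths is constant from its first terminal letter on. If it has no terminal letter, then Verifier wins by producing any paths. We first describe the effect of arbitrary prophecies on eventually constant words.

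A \emph{labelling} is a map $\theta\colon\Sigma^+\to C$. A history $(z_1,c_1)\cdots(z_n,c_n)$ \emph{fits} $\theta$ if
\[
c_i=\theta\bigl(\lambda(z_i)\cdots\lambda(z_n)\bigr)\qquad\text{for all }1\le i\le n .
\]
This depends only on the values of $\theta$ on words of length at most $n$. For $v\in\Sigma^*$, define the labelling $\theta^v$ by $\theta^v(u)=\theta(uv)$. Directly from the definitions,
\begin{equation}\label{eq:fit}
\text{if $h$ fits $\theta^v$, and $g$ fits $\theta$ and has label sequence $v$, then $hg$ fits $\theta$.}
\end{equation}

Fix a deterministic parity automaton $\aut$ for $W$. Given a strategy $\sigma$, let $q(h)$ be the state that $\aut$ reaches on the $Z$-component of $h$ and the replies of $\sigma$ along $h$. A state is \emph{good} for $z\in Z$ if $\aut$ accepts $(z^\omega,y)$ from it for some $y$. A strategy is \emph{legal} if its replies along every history form prefixes of paths.

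\begin{definition}[Solution]
A \emph{$k$-solution} consists of a labelling $\theta_0$ and a legal strategy $\sigma$ such that, for every nonempty history $h$ fitting $\theta_0$, the state $q(h)$ is good for the last $Z$-letter of $h$.
\end{definition}

\begin{lemma}\label{lem:solution}
If $\opt^*(\tsys,\phi)\le k$, then there is a $k$-solution. Furthermore, the non-existence of a $k$-solution is semi-decidable.
\end{lemma}

\begin{proof}
Let $\sigma$ win with $P\colon\Sigma^\omega\to C$. Its replies to paths with truthful values are paths, so we can make it legal without affecting that it wins. Put $\theta_0(u)=P(ua^\omega)$, where $a$ is the last letter of $u$. A history $h$ that fits $\theta_0$ and has $Z$-component $z_1\cdots z_n$ is a prefix of the truthful play on $z_1\cdots z_nz_n^\omega$. As $\sigma$ wins that play, $q(h)$ is good for $z_n$.

For the second claim, restrict the definition of a $k$-solution to words and histories of length at most $n$. There are finitely many candidates, and each can be checked. By K\"onig's lemma, a $k$-solution exists if and only if a restricted one exists for every $n$.
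\end{proof}

The main step is that one more prophecy makes any solution regular.

\begin{lemma}\label{lem:regular}
Let $(\tsys,\phi)$ be termination-insensitive. If there is a $k$-solution, then $\opt(\tsys,\phi)\le k+1$.
\end{lemma}

Think of $\theta_0$ as a machine that reads a terminating word from right to left and has the labellings $\theta_0^v$ as its states. We make it finite by rounding its state, at regular intervals, to one of finitely many labellings. A Verifier with a short history cannot notice the rounding. A Verifier with a long history could notice it, but she has had time to receive a message over the extra prophecy. The message tells her how to trade her history for a short one that leads to the same state of $\aut$.

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Let $(\theta_0,\sigma)$ be a $k$-solution.

\emph{Rounding.} Let $H_1,H_2,\ldots$ list all finite sets of histories, each of them infinitely often. For every labelling $\theta$, choose $n(\theta)\ge1$ such that
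\begin{itemize}
\item all histories in $H_{n(\theta)}$ fit $\theta$ and have length at most $n(\theta)$, and
\item for every $h$ fitting $\theta$, there is an $h'\in H_{n(\theta)}$ with $q(h')=q(h)$.
\end{itemize}
This is possible because $\aut$ has finitely many states.

Say that $\theta$ \emph{covers} $\theta'$ if they agree on all words of length at most $n(\theta)+3$. The labellings covered by $\theta$ form an open neighborhood of $\theta$ in the compact product space $C^{\Sigma^+}$. Hence, there is a finite set $\Theta$ such that every labelling $\theta'$ is covered by some $\gamma(\theta')\in\Theta$. Let $B=4+\max_{\theta\in\Theta}n(\theta)$. The \emph{message} of $\theta\in\Theta$ is the word $1\,0^{n(\theta)}\,11$. We pad it on the left with zeros to length $B$, which takes at least one zero.

\emph{The prophecies.} We define $P\colon\Sigma^\omega\to C$ and $\beta\colon\Sigma^\omega\to\{0,1\}$. If $x$ has no terminal letter, all these bits are $0$. Otherwise, cut the prefix of $x$ up to and including its first terminal letter into blocks $v_r\cdots v_1v_0$, where $1\le|v_r|\le B$ and all other blocks have length $B$. For $i<r$, let
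\[
\theta_{i+1}=\gamma(\theta_i^{v_i}).
\]
Put $P(x)=\theta_r(v_r)$. If $r=0$, put $\beta(x)=0$. If $r\ge1$, let $\beta(x)$ be the $|v_r|$-th letter from the right of the padded message of $\theta_r$.

Since all $\theta_i$ lie in the finite set $\Theta\cup\{\theta_0\}$, a finite automaton computes these values by reading the prefix from right to left. So $P$ and $\beta$ are regular.

Blocks are counted from the right. Therefore, in a play on such an $x$, the vertices and values of $P$ seen during block $v_i$ form a history that fits $\theta_i$. The values of $\beta$ during $v_0$ are zeros. During $v_i$ with $i\ge1$, they spell the last $|v_i|$ letters of the padded message of $\theta_i$. The factor $11$ occurs only at the end of a message. Consequently, the values of $\beta$ seen so far end in $1\,0^n\,11$ with $n\ge1$ exactly when a block $v_i$ with $i\ge1$ has just ended, $n=n(\theta_i)$, and $|v_i|\ge n+3$.

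\emph{The strategy.} Verifier stores a history $h$, which is initially empty. In each round, she appends Falsifier's move and the value of $P$ to $h$ and plays $\sigma(h)$. If the values of $\beta$ now end in $1\,0^n\,11$ with $n\ge1$, she replaces $h$ by some $h'\in H_n$ with $q(h')=q(h)$, provided there is one. Thus, $q(h)$ is always the state that $\aut$ has reached on the actual play. After the round of the first terminal letter $z$, she plays a word witnessing that $q(h)$ is good for $z$. We show next that there is one.

\emph{Correctness.} Let Falsifier choose a tuple of paths. If it has no terminal letter, then $h$ is never replaced. As $\sigma$ is legal, Verifier produces paths and wins.

Otherwise, we claim that $h$ fits $\theta_i^{v_i}$ at the start of block $v_i$, for $i=r,\ldots,0$. For $i=r$, the history is empty. Assume the claim for some $i\ge1$. By~\eqref{eq:fit}, $h$ fits $\theta_i$ at the end of the block, before any replacement. There are two cases.
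\begin{itemize}
\item If $|v_i|\ge n(\theta_i)+3$, then Verifier has seen the whole message. By the choice of $n(\theta_i)$, she replaces $h$ by a history of length at most $n(\theta_i)$ that fits $\theta_i$.
\item Otherwise, $i=r$. Then $h$ is kept and has length $|v_r|<n(\theta_i)+3$.
\end{itemize}
In both cases, $h$ now fits $\theta_i$ and has length at most $n(\theta_i)+3$. Since $\theta_i$ covers $\theta_{i-1}^{v_{i-1}}$, the claim holds for $i-1$.

By~\eqref{eq:fit} once more, $h$ fits $\theta_0$ at the end of $v_0$. No replacement happens in this block, so the last $Z$-letter of $h$ is the terminal letter $z$ of the play. As $(\theta_0,\sigma)$ is a $k$-solution, $q(h)$ is good for $z$. Falsifier's paths continue with $z^\omega$, so $\aut$ accepts the play.
\end{proof}

The set $\Theta$ was obtained by compactness, but the algorithm does not need to know it.

\begin{theorem}\label{thm:plusone}
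Given a termination-insensitive instance $\tsys\models\phi$ with a prefix in $\forall^*\exists^*\forall^*$, one can compute a complete set of at most $\opt^*(\tsys,\phi)+1$ $\omega$-regular prophecies.
\end{theorem}

\begin{proof}
Starting with $k=0$, run two searches in parallel. The first enumerates all sets of at most $k+1$ B\"uchi automata and stops at a complete one. The second is the semi-decision procedure of Lemma~\ref{lem:solution}. By Lemma~\ref{lem:regular}, one of them stops. If it is the first, output its result. Otherwise, increase $k$ and repeat. By Lemma~\ref{lem:solution}, $k$ never exceeds $\opt^*(\tsys,\phi)$.
\end{proof}

In particular, arbitrary prophecies, even undecidable ones, save at most one prophecy over $\omega$-regular ones on these instances.

\subsection{Beyond Termination}

Without termination, there is no right end from which blocks can be counted. We use markers instead and split each play into an opening of $d$ rounds and the rest. After the opening, Verifier has learned enough to act as in the game with delay. During the opening, she follows an optimal strategy on a substitute for the actual traces.

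\begin{theorem}\label{thm:two}
Given any instance $\tsys\models\phi$ with a prefix in $\forall^*\exists^*\forall^*$, one can compute a complete set of at most $2\cdot\opt^*(\tsys,\phi)+n_\forall|\ap|+2$ $\omega$-regular prophecies.
\end{theorem}

\begin{proof}
Let $\mathcal{B}$ be a deterministic parity automaton for $L$. For each state $q$, let $f_q$ uniformize the relation accepted from $q$. Let $P_0$ and $d$ be given by Lemma~\ref{lem:functions} for the functions $f_q$.

Let $\tau$ be a type map such that $\tau(x)$ determines, for each $q$, whether $x$ is in the domain of $f_q$, and, for each $z\in Z$, whether $x$ labels a tuple of walks starting in $z$. Fix an ultimately periodic word of each type, and write $\rep(x)$ for the one of type $\tau(x)$. Apply Lemma~\ref{lem:markers} with $N=\max(d,2)$.

\emph{Substitutes.} Let $s_1$ and $s_2$ be the first and the second marker of $x$ that is at least $R$, or $\infty$ if it does not exist. For $i\in\{1,2\}$, define
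\[
\nu_i(x)=\begin{cases}x[0,s_i)\,\rep(x[s_i,\infty))&\text{if }s_i<\infty,\\ x&\text{otherwise.}\end{cases}
\]
If $s_1\ge R+2N$, then position $R+N$ is periodic by (M2), and so $s_1=\infty$ by (M1). Likewise, if $s_1$ is finite and $s_2\ge s_1+2N$, then $s_1+N$ is periodic and $s_2=\infty$. Hence, either $s_i<R+4N$, or $s_i=\infty$ and $x$ is one of the finitely many words in which $R+3N$ is periodic. Together with (M4), this shows that $\nu_1$ and $\nu_2$ are effectively regular maps into a finite set $U$ of ultimately periodic words.

\emph{The prophecies.} For an arbitrary $P\colon\Sigma^\omega\to\{0,1\}^k$, consider the prophecies reporting
\[
P(\nu_1(x)),\qquad P(\nu_2(x)),\qquad\text{whether }R\in\mk(x),\qquad x(d),\qquad\text{whether }x[d,\infty)\in P_0 .
\]
These are $2k+n_\forall|\ap|+2$ prophecies. They are $\omega$-regular and depend only on the restriction of $P$ to $U$. We show that they are complete whenever $P$ is. The theorem then follows by testing, for $k=0,1,\ldots$, all maps $U\to\{0,1\}^k$.

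So let $\sigma$ win with $P$. Let Falsifier choose a tuple $z$ of paths, and put $x=\lambda(z)$ and $x'=\nu_2(x)$.

\emph{The opening.} Let $j<d$. By (M1), $x$ has at most one marker in $[R,R+j)$. By (M3), the values of the third prophecy in the earlier rounds tell Verifier whether there is one. Again by (M3),
\[
x'[j,\infty)=\begin{cases}\nu_2(x[j,\infty))&\text{if there is no such marker,}\\ \nu_1(x[j,\infty))&\text{if there is one.}\end{cases}
\]
Thus, she knows $P(x'[j,\infty))$ in round $j$. In rounds $0,\ldots,d-1$, she follows $\sigma$, feeding it Falsifier's moves and these values. Let $q$ be the state of $\mathcal{B}$ after these rounds.

Since $s_2\ge N\ge d$, we have $x'[0,d)=x[0,d)$ and $\tau(x'[d,\infty))=\tau(x[d,\infty))$. By the choice of $\tau$, the prefix $z[0,d]$ extends to a tuple of paths labelled by $x'$. Verifier's opening is the beginning of the reply of $\sigma$ to these paths. As $\sigma$ wins, $x'[d,\infty)$ is in the domain of $f_q$. Hence, so is $x[d,\infty)$.

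\emph{The rest.} In round $j\ge d$, the last two items of the list above have told Verifier the letters $x[d,j+d]$ and the values of $P_0$ on $x$ in rounds $d,\ldots,j+d$. By Lemma~\ref{lem:functions}, she can therefore play $f_q(x[d,\infty))(j-d)$. The resulting play is accepted by $\mathcal{B}$.
\end{proof}

\section{Inapproximability for All Other Prefixes}

We now show that an existential quantifier in front of $\forall\exists$ rules out any approximation. The first Verifier then builds a trace $t$ without seeing anything. A prophecy does not know the current position in $t$, so it has to serve several suffixes of $t$ at once. We make this cheap if these suffixes are equal and expensive if they are distinct. Equality will be possible only if a given Turing machine halts.

Fix $m\ge2$, $d\ge0$, and a deterministic Turing machine $M$ with a one-way infinite tape, started on the blank tape in state $q_0$.

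\subsection{Encoding Computations}

We modify $M$ as follows. When it halts, it erases its tape, returns to the first cell, stays there for $m$ steps in fresh states, and enters $q_0$. It enters $q_0$ in no other way.

Let $\Gamma$ consist of the tape symbols, the pairs of a state and a tape symbol, and a separator $\#$. A \emph{block} is a finite word over $\Gamma\setminus\{\#\}$. It is \emph{initial} if it has the form $(q_0,\square)\square^p$, where $\square$ is the blank.

One step of $M$ is described by the usual local rule, which computes each letter from its old value and its two neighbors. The rule neither changes nor creates a $\#$, a missing neighbor counts as $\#$, and a head that would move onto a $\#$ disappears. Let $S$ be the resulting map on blocks and on $\Gamma^\omega$. On an infinite word, it acts on each block between separators independently. By construction:
\begin{enumerate}
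\item[(T1)] If $M$ halts, then $S^h(I)=I$ for some initial block $I$ and some $h\ge1$.
\item[(T2)] If $M$ does not halt, then $S^h(I)$ is not initial, for any initial $I$ and $h\ge1$.
\item[(T3)] For each $i<m$, there is a block $D$ such that $S^i(D)$ is initial.
\end{enumerate}

A word $t\in\Gamma^\omega$ \emph{restarts at} $n$ if $t[n,\infty)$ begins with $\#I\#$ for an initial block $I$. We call $t$ \emph{valid} if each of $t,S(t),\ldots,S^{m-1}(t)$ restarts infinitely often. Valid words exist by (T3).

\begin{lemma}\label{lem:suffix}
If $M$ does not halt and $t$ is valid, then $S^i(t)$ and $S^{i'}(t)$ have no common suffix, for all $i<i'<m$.
\end{lemma}

\begin{proof}
Write $S^i(t)=u\#D_0\#D_1\#\cdots$ with blocks $u,D_0,D_1,\ldots$, and let $r=i'-i$. Then $S^{i'}(t)=S^r(u)\#S^r(D_0)\#S^r(D_1)\#\cdots$. A common suffix yields $\delta\in\mathbb{Z}$ and $n_0$ with $S^r(D_n)=D_{n+\delta}$ for all $n\ge n_0$.

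Infinitely many $D_n$ are initial. So there are $n$ and $h\ge1$ such that $n$ and $n+h\delta$ are both at least $n_0$ and both index initial blocks. This is trivial for $\delta=0$. For $\delta\ne0$, take two distinct such indices that are congruent modulo $|\delta|$. All indices between them are at least $n_0$, so $S^{hr}(D_n)=D_{n+h\delta}$. This contradicts (T2).
\end{proof}

\subsection{The Reduction}

The vertices of $\tsys$ are the subsets of $\ap$. Each of them is initial and labelled by itself. A vertex containing $\fin$ has only a self-loop, and every other vertex has all vertices as successors. The sentence is
\[
\phi=\exists\pi_t.\ \forall\pi_x.\ \exists\pi_y.\ (\F\fin_{\pi_x})\rightarrow\psi'.
\]
We take enough propositions besides $\fin$, and decode their valuations surjectively, such that
\begin{itemize}
\item the trace of $\pi_t$ describes a word $t\in\Gamma^\omega$,
\item the trace of $\pi_y$ describes a word $y\in\{0,1\}^\omega$, and
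\item each position $j$ of the trace $x$ of $\pi_x$ carries an index $\iota(j)<m$, a flag, data bits $b_0(j),\ldots,b_{m-1}(j)$, and letters $w_0(j),\ldots,w_{m-1}(j)\in\Gamma$.
\end{itemize}

We say that $x$ \emph{poses a query at $n$} if $n$ is its first flagged position, and its first position $e$ containing $\fin$ exists and satisfies $e>n$. In this case, for $s\in\Gamma^\omega$, let $\sel(x,s)$ be the least $a$ such that $w_a[n,e)$ is a prefix of $s$, if there is one.

The formula $\psi'$ requires that $t$ is valid and that the following holds for $i=\iota(0)$:
\begin{quote}
If $x$ poses a query at $n$, the word $S^i(t)$ restarts at $n$, and $a=\sel(x,S^i(t)[n,\infty))$ is defined, then $y(j)=b_a(j+d+1)$ for all $j<n$.
\end{quote}
Each letter of $S^i(t)$ depends on a bounded window of $t$, and $w_a$ is compared with $S^i(t)$ at equal positions. So the requirement is first-order, and we can compute a HyperLTL matrix for it. The instance is termination-insensitive. Moreover, $\tsys\models\phi$, since a valid $t$ exists and $y$ is chosen after $t$ and $x$.

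\begin{lemma}\label{lem:yes}
If $M$ halts, then a single LTL-definable prophecy is complete without delay.
\end{lemma}

\begin{proof}
Take $I$ and the least $h$ for this $I$ as in (T1). The first Verifier plays
\[
t=\bigl(\#I\,\#S(I)\cdots\#S^{h-1}(I)\bigr)^\omega .
\]
Each $S^i(t)$ is a suffix of $t$, so $t$ is valid. The period contains exactly one initial block. Hence, $S^i(t)[n,\infty)=t$ whenever $S^i(t)$ restarts at $n$.

Let $P$ contain those $x$ that pose a query, for which $a=\sel(x,t)$ is defined, and that satisfy $b_a(d+1)=1$. This language is first-order definable: a word is a prefix of $u^\omega$ if and only if it agrees with $u$ on its positions below $|u|$ and its letters at distance $|u|$ are equal.

The second Verifier copies the value of $P$ to $y$. If $x$ poses a query at $n$ and $j<n$, then $x[j,\infty)$ poses a query with the same words $w_a[n,e)$. Thus, whenever the requirement applies, $y(j)=b_a(j+d+1)$ for $a=\sel(x,t)$, as needed.
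\end{proof}

\begin{lemma}\label{lem:no}
If $M$ does not halt, then every set of $\omega$-regular prophecies that is complete with delay $d$ has at least $m$ elements.
\end{lemma}

\begin{proof}
Fix $k$ such prophecies and winning strategies. Let $\tau$ be a type map with $\kappa$ values that determines membership in all the prophecies. The word $t$ played by the first Verifier does not depend on $x$. It is valid, since Falsifier can terminate.

Let $K\ge1$. For each $i<m$, choose $n_i\ge K+d+1$ at which $S^i(t)$ restarts, and put $s_i=S^i(t)[n_i,\infty)$. By Lemma~\ref{lem:suffix}, there is an $e\ge1$ such that the prefixes $s_i[0,e)$ are pairwise distinct. We assemble traces from three parts:
\begin{itemize}
\item For $i<m$, let $u_i$ be a word of $n_i-K$ letters without flag and $\fin$ whose first index is $i$.
\item For each vector in $\{0,1\}^m$, fix a letter without flag and $\fin$ carrying these data bits. Let $\Delta$ be the set of the $2^{mK}$ words of length $K$ over these letters.
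\item Let $c$ be a trace of $\tsys$ whose first letter is flagged, that reaches $\fin$ at position $e$, and that satisfies $w_a[0,e)=s_a[0,e)$ for all $a<m$.
\end{itemize}
For $v\in\Delta$, the trace $u_ivc$ poses a query at $n_i$, and $\sel(u_ivc,s_i)=i$. On this trace, the second Verifier therefore has to play $y(j)=b_i(j+d+1)$ for all $j<n_i$.

The \emph{signature} of $v\in\Delta$ consists of $\tau(vc)$ and the values of the prophecies on $vc$ in rounds $0,\ldots,K-1$. There are at most $\kappa\cdot2^{kK}$ signatures.

Suppose that $v\ne v'$ have the same signature. Let $p$ be the first position where they differ, let $i$ be a data bit in which they differ there, and put $n=|u_i|+p$. The traces $u_ivc$ and $u_iv'c$ agree before position $n$. Their prophecy values agree in all rounds before $n_i$: within $u_i$ because $\tau(vc)=\tau(v'c)$, and afterwards by the rest of the signature. Hence, Verifier makes the same move on both traces in round $j=n-d-1\ge0$. But this move has to equal $b_i(n)$, which differs between the two traces. This is a contradiction.

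We conclude that $2^{mK}\le\kappa\cdot2^{kK}$ for all $K$. As $\kappa$ does not depend on $K$, we obtain $k\ge m$.
\end{proof}

Combining the two lemmas yields the negative half of the dichotomy.

\begin{theorem}\label{thm:undec}
Fix a quantifier prefix outside $\forall^*\exists^*\forall^*$, and numbers $m\ge2$ and $d\ge0$. Given a termination-insensitive HyperLTL instance $\tsys\models\phi$ with this prefix, no algorithm distinguishes the following cases:
\begin{enumerate}
\item One LTL-definable prophecy is complete without delay.
\item No set of fewer than $m$ $\omega$-regular prophecies is complete, even with delay $d$.
\end{enumerate}
Consequently, ``$\opt(\tsys,\phi)\le k$'' is undecidable for every fixed $k\ge1$. Also, there is no function $g\colon\nats\to\nats$ for which a complete set of at most $g(\opt(\tsys,\phi))$ $\omega$-regular prophecies can be computed.
\end{theorem}

\begin{proof}
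For the prefix $\exists\forall\exists$, Lemmas~\ref{lem:yes} and~\ref{lem:no} reduce the halting problem to distinguishing the two cases.

Every prefix outside $\forall^*\exists^*\forall^*$ contains $\exists\forall\exists$ as a subsequence. Use these three quantifiers for $\pi_t,\pi_x,\pi_y$. The other universal variables occur only in the termination premise, and the other existential ones do not occur in the matrix. Lemma~\ref{lem:yes} is unaffected. For Lemma~\ref{lem:no}, let Falsifier assign $\{\fin\}^\omega$ to the other universal variables. This trace equals all its suffixes, so every prophecy acts as a fixed $\omega$-regular language on the suffixes of $x$. The Verifier responsible for $\pi_t$ sees nothing that depends on $x$. Hence, the same proof applies.

For the two consequences, take $m=k+1$ and $m=2+\max(g(0),g(1))$, respectively.
\end{proof}

\section{Conclusion}

We have determined for which quantifier prefixes the number of prophecies can be optimized on termination-insensitive instances. For $\forall^*\exists^*\forall^*$, a complete set can be computed that exceeds the optimum by at most one. For every other prefix, the optimum cannot be approximated, although model-checking itself is decidable. The negative result carries over to arbitrary instances, while the positive one then holds with a factor of two and an additive term. With a sufficiently large delay, one prophecy per block is always enough.

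Several questions remain open. We do not know whether the optimum is exactly computable for $\forall^*\exists^*$, nor whether the factor two and the additive term in Theorem~\ref{thm:two} are necessary. The sentence in Theorem~\ref{thm:undec} depends on the gap $m$, and we do not know whether a single sentence admits all gaps. Finally, our algorithms minimize the number of prophecies and not the size of their automata, and we have no explicit bound on the running time in Theorem~\ref{thm:plusone}.

\end{document}
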